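\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgrad}{\bar\nabla}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Plog}{\mathscr P_{\log}}

\title{The fractional Laplacian has finite entropic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

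\begin{document}

\begin{abstract}
Erbar identified the semigroups of sufficiently regular symmetric jump
L\'evy processes as gradient flows of the entropy for a non-local transport
distance, by means of a dimension-free evolution variational inequality.
For the fractional Laplacian of order $\alpha$ on $\R^d$ we prove the
stronger inequality $\mathrm{EVI}_{0,N}$ with a finite dimension $N$, although
the Bakry--\'Emery condition is known to fail for every finite $N$. The best
$N$ is strictly larger than $2d/\alpha$. It is of order $d/\alpha$, uniformly
in $d$ if $\alpha$ stays away from $2$, and uniformly in $\alpha\in(0,2)$ if $d$
is fixed. For general symmetric L\'evy measures we replace the regularity
hypothesis in Erbar's theorem by a logarithmic moment condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The behaviour of the entropy $\cH$ along transport geodesics records both
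the curvature and the dimension of a space. On $\R^d$ with the
$L^2$-Wasserstein distance, the heat equation is the gradient flow of $\cH$
\cite{JKO98}, and $\exp(-\cH/d)$ is concave along geodesics. The latter
property is the entropic curvature-dimension condition of Erbar, Kuwada and
Sturm \cite{EKS15}. For diffusions they proved it equivalent to the
Bakry--\'Emery condition $\Gamma_2(\psi)\ge(\cL\psi)^2/N$ of \cite{BE85}.

For jump processes, Erbar \cite{Er14} constructed a non-local transport
distance $\cW$, building on work of Maas \cite{Ma11} on Markov chains (see
also \cite{Mi13}). His main theorem is an evolution variational inequality
(EVI) for translation invariant kernels. It expresses non-negative curvature
and contains no information on dimension. The purpose of this article is to
supply that information for the fractional Laplacian.

\medskip

The available results point towards a negative answer. Responding to a
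question of Garofalo \cite{Ga19}, Spener, Weber and Zacher \cite{SWZ20}
showed that the fractional Laplacian violates the Bakry--\'Emery condition
for every finite dimension and every curvature. Hence the non-linear
condition $CD_\Upsilon(0,N)$ fails as well; see the survey \cite{Za26}.
Kamtue, Liu, M\"unch and Peyerimhoff \cite{KLMP24} obtained entropic
dimension bounds for abelian Cayley graphs, but these grow linearly with the
number of generators and give nothing for a continuum of jumps.

On the other hand, some consequences of finite dimension have been reached by
other methods. Weber and Zacher \cite{WeZ23} proved a Li--Yau inequality for
the fractional heat equation, and Stam-type inequalities for stable noise
appear in \cite{FA16,MZ26}. The gradient flow theory of \cite{Er14} has been
extended to other kernels and reference measures \cite{PRST22,Wa24,Wi18},
and a covariant calculus for non-local metrics is developed in \cite{CDH26}.
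To our knowledge no finite bound on the entropic dimension of the fractional
Laplacian was known, for any $d$ and $\alpha$.

\subsection*{Main results}
Let $\nu$ be a symmetric measure on $\R^d\setminus\{0\}$ with
\begin{equation}\label{eq:moment}
 \int\log^2(1+|h|)\,\nu(\dd h)<\infty .
\end{equation}
Let $\cL f(x)=\frac12\int\big(f(x+h)+f(x-h)-2f(x)\big)\nu(\dd h)$, let
$P_t\mu=p_t*\mu$ be the semigroup generated by $\cL$, and let $\cW$ be the
distance of \cite{Er14} built from $\nu$ and the logarithmic mean. We work
in the set $\Plog$ of probability measures with
$\int\log(1+|x|)\,\dd\mu<\infty$. On this set the entropy
$\cH(\mu)=\int\rho\log\rho\,\dd x$ of $\mu=\rho\,\dd x$ is well defined in
$(-\infty,\infty]$; it is $+\infty$ if $\mu$ has no density.

\subsubsection*{The dimension-free inequality}
Our first result serves as a starting point.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:moment}. If $\mu,\sigma\in\Plog$, $\cW(\mu,\sigma)<\infty$ and
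$\cH(\sigma)<\infty$, then for all $t>0$
\begin{equation}\label{eq:EVIinf}
 \tfrac12\cW^2(P_t\mu,\sigma)-\tfrac12\cW^2(\mu,\sigma)
 \le t\big(\cH(\sigma)-\cH(P_t\mu)\big).
\end{equation}
Moreover, $\cH$ is convex along every $\cW$-geodesic in $\Plog$.
\end{theorem}

This is the conclusion of \cite[Thm.~1.3]{Er14}, where $p_t$ is assumed to
have a positive, rapidly decreasing density (we refer to the 2012 arXiv
version throughout). Here $p_t$ may be singular or heavy-tailed. In
particular stable laws, whose densities decay only polynomially, are covered.

\subsubsection*{The dimension of the fractional Laplacian}
Now let $\nu(\dd h)=c\,|h|^{-d-\alpha}\dd h$ with $\alpha\in(0,2)$, and put
$\cU_N=\exp(-\cH/N)$. We say that $\mathrm{EVI}_{0,N}$ holds if
\begin{equation}\label{eq:EVIN}
 \tfrac12\cW^2(P_t\mu,\sigma)-\tfrac12\cW^2(\mu,\sigma)
 \le Nt\left(1-\frac{\cU_N(\sigma)}{\cU_N(P_t\mu)}\right)
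\end{equation}
for all $t>0$ and all $\mu,\sigma\in\Plog$ at finite distance. This is the
integrated form of the inequality introduced in \cite{EKS15}. Its right-hand
side increases with $N$ and tends to that of \eqref{eq:EVIinf} as
$N\to\infty$. Let $N_{d,\alpha}$ be the infimum of all $N$ for which
$\mathrm{EVI}_{0,N}$ holds. It does not depend on the constant $c$. The
following theorem is our main result.

\begin{theorem}\label{thm:main}
There are a universal constant $C$ and constants $C_d$ depending only on $d$
such that for all $d\ge1$ and $\alpha\in(0,2)$
\[
 \frac{2d}{\alpha}\;<\;N_{d,\alpha}\;\le\;
 \bar N:=\frac1\alpha\min\left\{\frac{C\,d}{(2-\alpha)^2},\,C_d\right\}.
\]
\end{theorem}

Thus the entropic and the Bakry--\'Emery notions of dimension, which agree
for diffusions, disagree for the fractional Laplacian. The order of $\bar N$
is optimal in $d$ for each $\alpha$, and in $\alpha$ for each $d$. The value
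$2d/\alpha$ is the one suggested by self-similarity, and it is the correct
one for the Laplacian. The theorem shows that it is wrong for every
$\alpha<2$. We do not determine $N_{d,\alpha}$ exactly, and we leave open
whether $\alpha N_{d,\alpha}/d$ stays bounded when $d\to\infty$ and
$\alpha\to2$ simultaneously.

\begin{corollary}\label{cor:main}
Let $N=\bar N$. For the fractional Laplacian and $\mu,\sigma\in\Plog$:
\begin{itemize}
\item[(i)] $\cU_N$ is concave along every $\cW$-geodesic in $\Plog$;
\item[(ii)] $\cW^2(P_t\mu,P_s\sigma)\le\cW^2(\mu,\sigma)+2N(\sqrt t-\sqrt s)^2$
 for all $s,t\ge0$;
\item[(iii)] the entropy power $t\mapsto\cU_N(P_t\mu)^2$ is concave on $(0,\infty)$.
\end{itemize}
\end{corollary}

Part (iii) is a version for stable noise of Costa's theorem \cite{Co85}.

The new ingredient is a Bochner inequality for the Hessian of the entropy,
Theorem~\ref{thm:bochner}. In the counterexample of \cite{SWZ20}, many
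length scales contribute to $\cL\psi$, while $\Gamma_2(\psi)$ controls only the
sum of the squares of these contributions. We show that a probability
density singles out one scale at each point, and that the contributions
decay geometrically on both sides of it. On the side of long jumps this is
due to a term in the Hessian that comes from the strict concavity of the
logarithmic mean and has no counterpart in $\Gamma_2$.

The passage from the Hessian to the EVI adapts known ideas: the deformation
of curves in \cite{DS08,Er14}, the gradient estimate of Bakry and Ledoux
\cite{BL06}, and the entropy-dependent time change of \cite{EKS15}. Wirth and
Zhang \cite{WiZ21} studied dimensional gradient estimates with the
logarithmic mean on matrix algebras, and derived concavity of the entropy
power from them.

\subsection*{Organization of the paper}
Section~\ref{sec:distance} collects what we need about $\cW$ and $\cH$. In
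Section~\ref{sec:hessian} we bound the Hessian of the entropy from below by
the integral of a pointwise quantity. Section~\ref{sec:bochner} contains the
proof of the Bochner inequality. The results above are deduced in
Section~\ref{sec:flow}.

\section{The non-local transport distance}\label{sec:distance}

We describe a jump by its starting point $x$ and its increment $h$. Let
$\theta(z_1,z_2)=\int_0^1z_1^{1-s}z_2^s\,\dd s$ be the logarithmic mean, and set
\begin{gather*}
 \dgrad f(x,h)=f(x+h)-f(x),\qquad
 \hat\rho(x,h)=\theta\big(\rho(x),\rho(x+h)\big),\\
 \langle v,w\rangle=\tfrac12\iint vw\,\dd x\,\nu(\dd h).
\end{gather*}
For a density $\rho$, a flux $v(x,h)$ and a function $\psi(x)$ we write
\[
 \cA(\rho,v)=\langle v,v/\hat\rho\rangle,\qquad
 \cA'(\rho,\psi)=\langle\hat\rho\dgrad\psi,\dgrad\psi\rangle,\qquad
 \cI(\rho)=\langle\dgrad\rho,\dgrad\log\rho\rangle .
\]
The action $\cA$ extends by homogeneity to pairs of measures $(\mu,\bv)$. The
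squared distance $\cW^2(\mu_0,\mu_1)$ is the infimum of
$\int_0^1\cA(\mu_r,\bv_r)\,\dd r$ over weakly continuous solutions of the
continuity equation
\begin{equation}\label{eq:ce}
 \frac{\dd}{\dd r}\int f\,\dd\mu_r=\frac12\int\dgrad f\,\dd\bv_r,
 \qquad f\in C_c^\infty(\R^d).
\end{equation}
We use the following facts from \cite[Lem.~2.3, Prop.~2.8, Lem.~4.2,
Prop.~4.3, Thm.~4.4]{Er14}. The function $\cW$ is a weakly lower
semicontinuous metric with values in $[0,\infty]$. The infimum is attained
when it is finite, and $\cW$ is at most $\int\sqrt{\cA}\,\dd r$ along any
solution of \eqref{eq:ce}. Convolution of $(\mu,\bv)$ in $x$ with a probability
density does not increase $\cA$. If $\mu$ has a density and
$\cA(\mu,\bv)<\infty$, then $\bv=v\,\dd x\,\nu(\dd h)$ for some function $v$.
By Jensen's inequality, $\cA(\rho,v)$, $\cI$ and $\cH$ do not increase under
convolution with any probability measure.

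The Cauchy--Schwarz inequality, $\theta(z_1,z_2)\le(z_1+z_2)/2$ and
\eqref{eq:moment} give
\begin{equation}\label{eq:flux}
 \int\log(1+|h|)\,\dd|\bv|\le C\sqrt{\cA(\mu,\bv)} .
\end{equation}
So along curves of finite action \eqref{eq:ce} extends to bounded Lipschitz
functions. Testing with $n\wedge\log(1+|x|)$ shows that such a curve stays in
$\Plog$ if it starts there.

For $\mu\in\Plog$ and probability measures $m_n$ we have
\begin{equation}\label{eq:Hcont}
 \int\log(1+|x|)\,\dd m_n\to0\quad\Longrightarrow\quad\cH(m_n*\mu)\to\cH(\mu).
\end{equation}
Indeed, Jensen's inequality gives one bound. The other holds because
$\cH(\mu)+(d+1)\int\log(1+|x|)\dd\mu$ is, up to a constant, a relative entropy
with respect to a probability measure, hence weakly lower semicontinuous.
Treating small and large jumps separately, one sees that $p_t\in\Plog$ and that
\eqref{eq:Hcont} applies to $p_t$ as $t\to0$.

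We regularize with a kernel $q_\eps$. For the fractional Laplacian we take
$q_\eps=p_\eps$, and otherwise the Cauchy density of scale $\eps$. An isotropic
stable density $q$ of index $\alpha$ satisfies
$q(x)\asymp(1+|x|)^{-d-\alpha}$ \cite{BG60} and $|\nabla^jq|\le C_jq$ for all $j$.
The second bound follows from the first by iterating the identity
$\nabla q^{(d)}=-2\pi x\,q^{(d+2)}$ between dimensions \cite{BJ07}. We call a
density \emph{regular} if it has the form $\rho=q_\eps*\mu$ with $\mu$ a
probability measure. Then $P_t\rho$ is regular with the same $\eps$, and
\begin{equation}\label{eq:regular}
 \rho\le C,\quad|\nabla^j\rho|\le C_j\rho,\quad
 |\dgrad\log\rho|\le C\log(1+|h|),\quad\cI(\rho)\le C,
\end{equation}
with constants independent of $\mu$. For the fractional Laplacian we also have
\begin{equation}\label{eq:regular2}
 \int|\rho(x+k)+\rho(x-k)-2\rho(x)|\,\nu(\dd k)\le C\rho(x).
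\end{equation}

\section{The Hessian of the entropy}\label{sec:hessian}

In this section and the next, $\cL$ is the fractional Laplacian. We write
$[h]=|h|^\alpha$ and normalize $\nu$ so that $\nu\{[h]>t\}=1/t$. We fix a regular
density $\rho$ and a function $\psi\in C_b^\infty$, that is, $\psi$ and all its
derivatives are bounded.

For given $h$ let $z(x)=(\rho(x),\rho(x+h))$ and $u(x)=\dgrad\psi(x,h)$. As for
Markov chains \cite{EM12}, the Hessian of the entropy is
\[
 \cB(\rho,\psi)=\frac14\iint\Big(u^2\,\nabla\theta(z)\cdot\cL z
 -2\theta(z)\,u\,\cL u\Big)\dd x\,\nu(\dd h).
\]
By \eqref{eq:regular2} and Euler's identity $\nabla\theta(z)\cdot z=\theta(z)$, the
integrand is bounded by $C\hat\rho\,(1\wedge|h|^2)$. This remains true with
absolute values inside the integrals defining $\cL$, and with $\rho,\psi$
replaced by $P_s\rho,P_{t-s}\psi$. Therefore
\begin{equation}\label{eq:interp}
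 \frac{\dd}{\dd s}\cA'(P_s\rho,P_{t-s}\psi)=2\cB(P_s\rho,P_{t-s}\psi).
\end{equation}

We will often decompose $\nu$ into scales. Let $m_1$ be a rotation invariant
probability measure without atom at $0$, and let $m_t$ be its image under
$h\mapsto t^{1/\alpha}h$. Comparing the masses of the sets $\{[h]>s\}$ gives
\begin{equation}\label{eq:scaling}
 \int_0^\infty m_t\,\frac{\dd t}{t^2}=\Big(\int[h]\,\dd m_1\Big)\,\nu .
\end{equation}
Let $\kappa_t$ be the probability density proportional to
$\max(t^{1/\alpha},|k|)^{-d-2\alpha}$. On $\{[k]\ge t\}$ it equals
$(\frac\alpha d+\frac12)^{-1}t^2[k]^{-1}\nu$. It follows that
\begin{equation}\label{eq:kappa}
 a_0:=\int[k]\,\kappa_1(\dd k)\le2,\qquad
 \int_{[k]/2}^{[k]}\kappa_t(k)\,\frac{\dd t}{t^2}\ge\frac15\,\nu(k).
\end{equation}
Put $D=2d/\alpha+4\le10d/\alpha$. Since $(1+y)^{\alpha/2}\le1+y^{\alpha/2}$,
\begin{equation}\label{eq:kappalip}
 \Big|\log\frac{\kappa_t(y+h)}{\kappa_t(y)}\Big|
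 \le(d+2\alpha)\log\big(1+|h|t^{-1/\alpha}\big)
 \le D\log\big(1+\sqrt{[h]/t}\big).
\end{equation}

Next we introduce the function that describes the interaction of two parallel
jumps. For real $g,g',\Lambda,\Lambda'$ set
\begin{gather*}
 \Phi(g,\Lambda;g',\Lambda')=\int_0^1e^{-s\Lambda}
 \Big((g-g')^2+g'^2\,m_s(\Lambda-\Lambda')\Big)\dd s,\\
 m_s(y)=(1-s)e^{sy}+se^{-(1-s)y}-1\ge0 .
\end{gather*}
A similar integral formula appears in \cite{KLMP24}. If
$z,z'\in(0,\infty)^2$, $\Lambda=\log(z_1/z_2)$ and $\Lambda'=\log(z_1'/z_2')$, then
differentiating the integral that defines $\theta$ gives
\begin{equation}\label{eq:Phi}
 z_1\Phi(g,\Lambda;g',\Lambda')=g'^2\,\nabla\theta(z')\cdot z+\theta(z)(g^2-2gg').
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $\vartheta(\Lambda)=(1-e^{-\Lambda})/\Lambda$ and $M\ge2$. With a universal $c>0$:
\begin{itemize}
\item[(i)] $\Phi\ge\vartheta(\Lambda)(g-g')^2$;
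\item[(ii)] if $\Lambda\le M$, then
 $\Phi\ge cM^{-1}g^2\min\{1,(\Lambda-\Lambda')^2/M^2\}$;
\item[(iii)] if $\Lambda\ge4M$ and $\Lambda'\le M$, then $\Phi\ge cM^{-1}g'^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. For the other parts we keep only
$s\in[\frac1{2M},\frac1M]$. For such $s$ we have
$m_s(y)\ge\frac12(e^{sy}-1-sy)\ge\frac16\min\{1,s^2y^2\}$. Together with
$(g-g')^2+mg'^2\ge\frac m{1+m}g^2$ this gives (ii). In case (iii),
\[
 e^{-s\Lambda}m_s(\Lambda-\Lambda')\ge\tfrac12e^{-s\Lambda'}-e^{-s\Lambda}
 \ge\tfrac12e^{-1}-e^{-2}>0.\qedhere
\]
\end{proof}

Given a base point $x$, which we suppress from the notation, define
\begin{gather*}
 g(h)=\psi(x+h)-\psi(x),\qquad g_k(h)=g(h+k)-g(k),\\
 \Lambda(h)=\log\frac{\rho(x)}{\rho(x+h)},\qquad
 \Lambda_t(h)=\log\frac{\rho(x)}{(\kappa_t*\rho)(x+h)},
\end{gather*}
and let $b(x)=b_1(x)+b_2(x)$, where
\begin{align*}
 b_1&=\iint\Phi\big(g(h),\Lambda(h);g_k(h),\Lambda(h+k)-\Lambda(k)\big)\,
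 \nu(\dd h)\nu(\dd k),\\
 b_2&=\int_0^\infty\!\!\iint
 \Phi\big(g(h),\Lambda(h);g_k(h),\Lambda_t(h+k)-\Lambda_t(k)\big)\,
 \nu(\dd h)\kappa_t(\dd k)\frac{\dd t}{t^2}.
\end{align*}
The advantage of $b_2$ is that \eqref{eq:kappalip} provides the a priori bound
\begin{equation}\label{eq:apriori}
 |\Lambda_t(y+h)-\Lambda_t(y)|\le D\log\big(1+\sqrt{[h]/t}\big)
 \qquad\text{for all }y,h .
\end{equation}

\begin{proposition}\label{prop:b}
We have $\int b\rho\,\dd x\le12\,\cB(\rho,\psi)$.
\end{proposition}

\begin{proof}
By \eqref{eq:scaling}, $a_0\cL f=\int_0^\infty(\kappa_t*f-f)\,t^{-2}\dd t$. Fubini's
theorem and Euler's identity give $4a_0\cB=\int_0^\infty E_t\,t^{-2}\dd t$, where
\[
 E_t=\iint\Big(u^2\,\nabla\theta(z)\cdot(\kappa_t*z)
 +\theta(z)\big(u^2-2u\,\kappa_t*u\big)\Big)\dd x\,\nu(\dd h).
\]
As $\kappa_t$ is even, the first term equals
\[
 \iiint u(x+k)^2\,\nabla\theta\big(z(x+k)\big)\cdot z(x)\,
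 \kappa_t(\dd k)\,\dd x\,\nu(\dd h).
\]
Now $u(x)=g(h)$ and $u(x+k)=g_k(h)$, so \eqref{eq:Phi} and \eqref{eq:scaling}
yield $4\cB=\int b_1\rho\,\dd x$. Since $\theta$ is concave and homogeneous,
\[
 \nabla\theta(z)\cdot(\kappa_t*z)\ge\theta(\kappa_t*z)
 =\nabla\theta(\kappa_t*z)\cdot(\kappa_t*z).
\]
Inserting this in $E_t$ and repeating the computation with
$z'=(\kappa_t*z)(x+k)$, we get $4a_0\cB\ge\int b_2\rho\,\dd x$. Finally $a_0\le2$.
\end{proof}

\section{A non-local Bochner inequality}\label{sec:bochner}

This section is devoted to the following result.

\begin{theorem}\label{thm:bochner}
With $\bar N$ as in Theorem~\ref{thm:main}, every regular $\rho$ and every
$\psi\in C_b^\infty$ satisfy
\[
 \Big(\int\rho\,\cL\psi\,\dd x\Big)^2\le\bar N\,\cB(\rho,\psi).
\]
\end{theorem}

It follows from Proposition~\ref{prop:b} and Propositions~\ref{prop:first}
and~\ref{prop:second} below. Until Section~\ref{sec:two}, the constants $c$ and
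$C$ are universal.

\subsection{Estimates at a point}
Fix $x$ with $b=b(x)<\infty$. For a function $f$ write
$\delta f(h,k)=f(h+k)-f(h)-f(k)$, and put
\[
 \Delta_t(h,k)=\Lambda(h)-\Lambda_t(h+k)+\Lambda_t(k),\qquad
 M(h)=\max\{D,\Lambda(h)\}.
\]
With $\pi_h(y)=M(h)^{-1}\min\{1,y^2/M(h)^2\}$, define
\[
 V(h)=\int\pi_h\big(\delta\Lambda(h,k)\big)\,\nu(\dd k)
 +\int_0^\infty\!\!\int\pi_h\big(\Delta_t(h,k)\big)\,\kappa_t(\dd k)\frac{\dd t}{t^2}.
\]
Lemma~\ref{lem:Phi}(i),(ii) shows that
\begin{equation}\label{eq:basic}
 \iint\vartheta(\Lambda(h))\,\delta g(h,k)^2\,\nu(\dd h)\nu(\dd k)\le b,\qquad
 \int Vg^2\,\dd\nu\le Cb .
\end{equation}
The weight $\vartheta(\Lambda(h))$ degenerates when $\rho(x+h)$ is very small. The
first lemma shows that $V$ compensates for this.

\begin{lemma}\label{lem:gamma}
\textup{(i)} If $\Lambda(h)=nD$ with $n\ge2$, then $V(h)\ge c\,e^{n/2}/(D[h])$.

\textup{(ii)} We have $\Gamma:=\iint(\delta g)^2\,\dd\nu\,\dd\nu\le CDb$.
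\end{lemma}

\begin{proof}
(i) For $t\ge e^{-n}[h]$, the right-hand side of \eqref{eq:apriori} is at most
$D\log(1+e^{n/2})\le\frac34nD$. Hence $\Delta_t(h,k)\ge\frac14M(h)$ for all $k$.
Integrating over these $t$ gives $V(h)\ge c\,e^n/(nD[h])$.

(ii) By symmetry we may restrict the integral to $[h]\le[k]$. Where
$\Lambda(h)\le4D$ we have $\vartheta(\Lambda(h))\ge c/D$, and \eqref{eq:basic} applies.
Where $\Lambda(h)>4D$ we use $(\delta g)^2\le2g(h)^2+2g_k(h)^2$. By (i),
$\nu\{[k]\ge[h]\}=1/[h]\le CDV(h)$, so the first term contributes at most
$CDb$. For the second term, let $t\in[[k]/2,[k]]$. Then
$|\Lambda_t(h+k)-\Lambda_t(k)|\le D$ by \eqref{eq:apriori}. Lemma~\ref{lem:Phi}(iii)
with $M=D$ and \eqref{eq:kappa} bound its contribution by $CDb_2$.
\end{proof}

Let $\omega_t$ be the restriction of $2t\nu$ to $\{t<[h]\le2t\}$. It is a
probability measure. We claim that
\begin{equation}\label{eq:conv}
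 \big(\nu|_{\{[h]>R\}}\big)*\omega_t\le6\,\nu|_{\{[y]>R/4\}}\qquad\text{for }R\ge8t .
\end{equation}
Indeed, if $[h]>8t$ and $[k]\le2t$, then $|k|\le|h|/2$, so $y=h+k$ satisfies
$|h|/2\le|y|\le3|h|/2$. For $d=1$ this proves the claim. For $d\ge2$ it gives
$|h|^{-d-\alpha}\le6|y|^{-2-\alpha}|y-k|^{2-d}$, and by Newton's theorem the mean of
$|y-k|^{2-d}$ over any sphere $|k|=\mathrm{const}$ is at most $|y|^{2-d}$.

We now define the scale $\tau=\tau(x)$ of $\rho$ at $x$ by
\[
 \lambda(h)=\min\{1,|\Lambda(h)|/D\},\qquad e(t)=\int\lambda\,\dd\omega_t,\qquad
 \tau=\inf_{t>0}\,t\,e(t)^{-12}.
\]
Since $\log\rho$ is Lipschitz and not constant, $0<\tau<\infty$. By definition,
\begin{equation}\label{eq:e}
 e(t)\le(t/\tau)^{1/12}\qquad\text{for all }t>0 .
\end{equation}
This will control the short jumps. The next lemma, which is the central step,
controls the long ones.

\begin{lemma}\label{lem:tail}
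For $R\ge16\tau$ we have
$\displaystyle\int_{\{[h]>R\}}|g|\,\dd\nu\le C\sqrt{Db}\,(\tau/R)^{1/4}$.
\end{lemma}

\begin{proof}
Choose $t$ such that $\eps=e(t)$ satisfies $t\le2\tau\eps^{12}$. The set
\[
 A=\{k:\ t<[k]\le2t,\ |\Lambda(k)|\ge\eps D/2\}
\]
has $\omega_t(A)\ge\eps/2$. Let $s_0=128\,t/\eps^2$. By \eqref{eq:apriori},
\begin{equation}\label{eq:small}
 |\Lambda_s(y+k)-\Lambda_s(y)|\le\eps D/8\qquad
 \text{for } s\ge s_0,\ k\in A,\ y\in\R^d .
\end{equation}
Let $\mathbb P$ be the probability measure $s_0\,\kappa_s(\dd k')\,s^{-2}\dd s$ on
pairs $(s,k')$ with $s\ge s_0$. With $n(y)=1+[y]/t$ and a small universal
constant $c_1$, define the good set
\[
 \cG=\Big\{y:\ V(y)\ge\frac{c_1\,\eps^4}{Dt\sqrt{n(y)}}\Big\}.
\]

\emph{Step 1. Every $y\notin\cG$ satisfies}
\begin{equation}\label{eq:bad}
 \mathbb P\big\{|\Delta_s(y,k')|\ge\eps D/8\big\}<\tfrac12,\qquad
 \omega_t\big\{k:|\delta\Lambda(y,k)|\ge\eps D/8\big\}\le\tfrac\eps4 .
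\end{equation}
First, $M(y)\le2D(1+\log n(y))$. Otherwise Lemma~\ref{lem:gamma}(i) would give
$V(y)\ge c\,n(y)/(D[y])\ge c/(Dt)$. Therefore
$\pi_y(\eps D/8)\ge c\,\eps^2/(D\sqrt{n(y)})$. If the first inequality in
\eqref{eq:bad} failed, then $V(y)\ge\pi_y(\eps D/8)/(2s_0)$. If the second
failed, then $V(y)\ge\pi_y(\eps D/8)\,\eps/(8t)$, because $\omega_t\le2t\nu$. For
small $c_1$ either bound forces $y\in\cG$.

\emph{Step 2. We have $A\subset\cG$, and
$\omega_t\{k\in A:h+k\in\cG\}\ge\eps/4$ for every $h\notin\cG$.}
For $k\in A$, \eqref{eq:small} gives $|\Delta_s(k,k')|\ge3\eps D/8$ for all
$s\ge s_0$ and all $k'$. So $k\in\cG$ by Step~1. Now let $h\notin\cG$. By Step~1,
the set of $k\in A$ with $|\delta\Lambda(h,k)|<\eps D/8$ has $\omega_t$-measure at
least $\eps/4$. Suppose that $h+k\notin\cG$ for such a $k$. By Step~1 again, there
is a pair $(s,k')$ for which $|\Delta_s(h,k')|$ and $|\Delta_s(h+k,k')|$ are both
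smaller than $\eps D/8$. In the identity
\begin{align*}
 \Lambda(k)={}&\Delta_s(h+k,k')-\Delta_s(h,k')-\delta\Lambda(h,k)\\
 &+\big(\Lambda_s(h+k'+k)-\Lambda_s(h+k')\big)
\end{align*}
the last term is bounded by \eqref{eq:small}. Hence $|\Lambda(k)|<\eps D/2$, which
contradicts $k\in A$.

\emph{Step 3. Conclusion.}
Let $g_*=|g|\mathbf 1_{\cG}$. Since $g(h)=g(h+k)-g(k)-\delta g(h,k)$, Step~2 shows
that for every $h$
\[
 |g(h)|\le g_*(h)+\frac4\eps\int\big(g_*(h+k)+g_*(k)+|\delta g(h,k)|\big)\,\omega_t(\dd k).
\]
We integrate over $\{[h]>R\}$ and use \eqref{eq:conv}, noting that $R\ge8t$. By
the Cauchy--Schwarz inequality, \eqref{eq:basic} and the definition of $\cG$,
\[
 \int_{\{[y]>R/4\}}g_*\,\dd\nu\le\frac{C\sqrt{Db}}{\eps^2}\Big(\frac tR\Big)^{1/4},
 \qquad
 \frac1R\int g_*\,\dd\omega_t\le\frac{C\sqrt{Db}}{\eps^2}\,\frac tR .
\]
The integral of $|\delta g|$ is at most $\sqrt{2t\Gamma/R}$. In view of
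Lemma~\ref{lem:gamma}(ii), the total is at most
$C\sqrt{Db}\,\eps^{-3}(t/R)^{1/4}$. It remains to use $t\le2\tau\eps^{12}$.
\end{proof}

\subsection{The bound that is linear in the dimension}
We need one integration by parts. Let $h,k$ be independent symmetric random
vectors and $f\in L^1(\R^d)$. Letting the base point $x$ vary, we have
\begin{equation}\label{eq:ibp}
 \int f(x)\,\E\,\delta g(h,k)\,\dd x
 =\int\E\Big(\big(f(x)-f(x+h)\big)_+\,\delta g(h,k)\Big)\dd x .
\end{equation}
Indeed, the expectation of $\delta g(h,k)$ in $k$ has the form $\Psi(x+h)-\Psi(x)$,
so it changes sign under $(x,h)\mapsto(x+h,-h)$. This substitution first
replaces $f(x)$ by $\frac12(f(x)-f(x+h))$. It then shows that the regions
$f(x)>f(x+h)$ and $f(x)<f(x+h)$ contribute equally.

\begin{proposition}\label{prop:first}
We have $\big(\int\rho\,\cL\psi\,\dd x\big)^2\le CD(2-\alpha)^{-2}\int b\rho\,\dd x$.
\end{proposition}

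\begin{proof}
Let $\E_t$ denote expectation for independent $h\sim\omega_t$ and
$k\sim\omega_{8t}$. Applying \eqref{eq:scaling} to the laws of $h$, $k$ and $h+k$,
we obtain
\[
 \int_0^\infty\E_t\,\delta g\,\frac{\dd t}{t^2}=-a\,\cL\psi(x),\qquad
 a=\E_1\big([h]+[k]-[h+k]\big).
\]
By symmetry and Jensen's inequality,
$\E_1[h+k]\le\E_1(|h|^2+|k|^2)^{\alpha/2}$. The function
$y^{\alpha/2}+y'^{\alpha/2}-(y+y')^{\alpha/2}$ increases in both variables, and
$|h|,|k|\ge1$. Thus $a\ge2-2^{\alpha/2}\ge(2-\alpha)/2$. Now \eqref{eq:ibp} with
$f=\rho$ gives
\[
 a\,\Big|\int\rho\,\cL\psi\,\dd x\Big|\le\int T\rho\,\dd x,\qquad
 T(x)=\int_0^\infty\E_t\Big(\big(1-e^{-\Lambda(h)}\big)_+|\delta g(h,k)|\Big)\frac{\dd t}{t^2}.
\]
As $\rho$ has mass one, it suffices to prove that $T\le C\sqrt{Db}$ at each point.

Consider first $t\le16\tau$, and let $w(h)=\max\{\vartheta(\Lambda(h)),1/D\}$. We have
$\int_0^\infty\omega_t\otimes\omega_{8t}\,t^{-3}\dd t\le C\,\nu\otimes\nu$. So
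\eqref{eq:basic} and Lemma~\ref{lem:gamma}(ii) imply
\[
 \int_0^\infty\E_t\big(w(h)\,\delta g(h,k)^2\big)\frac{\dd t}{t^3}\le Cb .
\]
Moreover $(1-e^{-\Lambda})_+^2/w\le\min\{\Lambda_+,D\}\le D\lambda$. By the
Cauchy--Schwarz inequality and \eqref{eq:e}, this range contributes at most
\[
 C\sqrt b\,\Big(D\int_0^{16\tau}e(t)\frac{\dd t}t\Big)^{1/2}\le C\sqrt{Db}.
\]
For $t>16\tau$ we bound the integrand by $|g(h)|+|g(k)|+|g(h+k)|$. The three
vectors $h,k,h+k$ lie in $\{[y]>t\}$, and $[\,\cdot\,]$ is at most $Ct$ for each
of them. By \eqref{eq:scaling} this range contributes at most
$C\int_{\{[y]>16\tau\}}|g|\,\dd\nu$, and Lemma~\ref{lem:tail} applies.
\end{proof}

\subsection{Orders close to two}\label{sec:two}
The factor $(2-\alpha)^{-2}$ arises from the integration by parts
\eqref{eq:ibp}. To remove it, we integrate by parts only at scales where $\rho$
is almost constant or where $g$ is already small. In this subsection
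$\eta=1-\alpha/2\le1/2$, and constants may depend on $d$ but not on $\alpha$. In
particular $D\le C$.

\begin{proposition}\label{prop:second}
There is $\eta_0=\eta_0(d)>0$ such that
$\big(\int\rho\,\cL\psi\,\dd x\big)^2\le C\int b\rho\,\dd x$ whenever $\eta\le\eta_0$.
\end{proposition}

Let $Z$ be a standard Gaussian vector and $\gamma_t$ the law of $t^{1/\alpha}Z$. At
a base point $x$ with $b<\infty$ we set
$G(t)=t^{-1}\int g\,\dd\gamma_t$ and $\tilde e(t)=\int\lambda\,\dd\gamma_t$.

\begin{lemma}\label{lem:gauss}
\begin{itemize}
\item[(i)] $\tilde e(t)+\int\lambda\,\dd\kappa_t\le C(t/\tau)^{1/12}$ for all $t>0$.
\item[(ii)] $t^{-1}\int|g|\,\dd\gamma_t\le C\sqrt b\,(\tau/t)^{1/4}$ for $t\ge\tau$.
\item[(iii)] $\int_0^\infty G(t)^2\,t^{-1}\dd t\le C\eta\,b$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing densities on annuli, we find
\[
 \gamma_t\le C\kappa_t\le C\sum_{j\in\mathbb Z}\min\{2^{j/2},4^{-j}\}\,\omega_{2^jt}.
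\]
Thus (i) follows from \eqref{eq:e}, and (ii) follows once we know that
\[
 \int|g|\,\dd\omega_s\le C\sqrt b\,\max\{s,\tau\}^{3/4}\tau^{1/4}\qquad\text{for all }s>0.
\]
For $s\ge16\tau$ this is a consequence of Lemma~\ref{lem:tail}. For $s<16\tau$,
write $g(h)=g(h+k)-g(k)-\delta g(h,k)$ with $h\sim\omega_s$ and
$k\sim\omega_{128\tau}$. By \eqref{eq:conv} and Lemma~\ref{lem:tail}, the first two
terms have mean absolute value at most $C\tau\sqrt b$. For the third we get
$C\sqrt{s\tau\Gamma}\le C\tau\sqrt b$.

To prove (iii), let $f(s)=\E g(\sqrt sZ)$, so that $f(0)=0$. Let $h,k$ be
independent centred Gaussian vectors with covariances $s_1\mathrm{Id}$ and
$s_2\mathrm{Id}$. Two Gaussian integrations by parts give
\[
 \E\big((h\cdot k)\,\delta g(h,k)\big)=2s_1s_2\,f'(s_1+s_2).
\]
Since $\E(h\cdot k)^2=d\,s_1s_2$, we obtain
$4s_1s_2f'(s_1+s_2)^2\le d\,\E(\delta g)^2$. Integrate this against
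$(s_1s_2)^{-1-\alpha/2}\dd s_1\dd s_2$ and use \eqref{eq:scaling}. The result is
\[
 \Gamma\ge c\int_0^1\big(y(1-y)\big)^{\eta-1}\dd y\int_0^\infty s^{1-\alpha}f'(s)^2\,\dd s
 \ge\frac c\eta\int_0^\infty s^{-1-\alpha}f(s)^2\,\dd s ,
\]
where the last step is Hardy's inequality. Now substitute $t=s^{\alpha/2}$ and
apply Lemma~\ref{lem:gamma}(ii).
\end{proof}

The scale $\tau(x)$ need not depend smoothly on $x$, so we construct a cut-off
function by averaging. Put $r=2^{\alpha/2}$, so that $\gamma_t*\gamma_t=\gamma_{rt}$.

\begin{lemma}\label{lem:cutoff}
For small $\eta$ there is a continuous function $\chi(t,x)\in(0,1]$ such that,
with $\tau$ and $\tilde e$ taken at $x$:
\begin{itemize}
\item[(i)] $\chi(t,x)\le C(t/\tau)^{\eta/12}$;
\item[(ii)] $|\chi(t/r,x)-\chi(t,x)|\le C\eta\,\chi(t,x)$;
\item[(iii)] $\chi(t,x+h)-\chi(t,x)\le C\eta^2\chi(t,x)\,|h|t^{-1/\alpha}$;
\item[(iv)] $\chi(t,x)=1$ if $t\le\tau\eta^{-4}$ and $\tilde e(t)\ge\eta^3$.
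\end{itemize}
\end{lemma}

\begin{proof}
With an exponent $A=A(d)$ to be chosen, let
\begin{gather*}
 o(t,x)=\iint\min\Big\{1,\frac{|\log\rho(y)-\log\rho(y')|}D\Big\}
 \kappa_t(y-x)\kappa_t(y'-x)\,\dd y\,\dd y'>0,\\
 \chi(t,x)=\min\big\{1,\eta^{-A}o(t/\eta^2,x)\big\}^{\eta}.
\end{gather*}
We have $o(t,x)\le2\int\lambda\,\dd\kappa_t$, and $\eta^{-\eta}$ is bounded. So (i)
follows from Lemma~\ref{lem:gauss}(i). The bound
$\kappa_s\le\max\{s/t,t/s\}^C\kappa_t$ gives (ii). By \eqref{eq:kappalip},
\[
 \chi(t,x+h)\le\chi(t,x)\big(1+\eta|h|t^{-1/\alpha}\big)^{C\eta},
\]
which gives (iii) as soon as $C\eta\le1$.

For (iv), let $s=c\,\eta^{36}\tau$ with $c$ so small that $\tilde e\le\eta^3/2$ on
$(0,s]$. Under the hypotheses of (iv) we have $s\le t$ and
$t/\eta^2\le C\eta^{-42}s$. Hence $\gamma_s$ and $\gamma_t$ are both bounded by
$\eta^{-C}\kappa_{t/\eta^2}$. Since
$\min\{1,|\Lambda(k)-\Lambda(k')|/D\}\ge\lambda(k)-\lambda(k')$, it follows that
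\[
 o(t/\eta^2,x)\ge\eta^{2C}\big(\tilde e(t)-\tilde e(s)\big)\ge\eta^{2C+4}.
\]
This constant $C$ does not depend on $A$, and we take $A=2C+4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Now let $\E_t$ refer to independent $h,k\sim\gamma_t$. Then
$t^{-1}\E_t\delta g=rG(rt)-2G(t)$, and by \eqref{eq:scaling}
\[
 \int_0^\infty\E_t\,\delta g\,\frac{\dd t}{t^2}=-(2-r)\,\E[Z]\;\cL\psi(x),
 \qquad(2-r)\,\E[Z]\ge c\eta .
\]
We multiply by $\rho=\rho\chi+\rho(1-\chi)$, integrate in $x$, and apply
\eqref{eq:ibp} to $f=\rho(1-\chi(t,\cdot))$. For this $f$,
\[
 \frac{(f(x)-f(x+h))_+}{\rho(x)}\le
 (1-\chi(t,x))\big(1-e^{-\Lambda(h)}\big)_++\big(\chi(t,x+h)-\chi(t,x)\big)_+ .
\]
Using Lemma~\ref{lem:cutoff}(iii), we arrive at
$\eta\,|\int\rho\,\cL\psi\,\dd x|\le C\int(T_1+T_2+T_3)\rho\,\dd x$, where
\begin{align*}
 T_1&=\Big|\int_0^\infty\big(r\chi(t/r,x)-2\chi(t,x)\big)G(t)\frac{\dd t}t\Big|,\\
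 T_2&=\int_0^\infty(1-\chi)\,\E_t\Big(\big(1-e^{-\Lambda(h)}\big)_+|\delta g|\Big)\frac{\dd t}{t^2},\\
 T_3&=\eta^2\int_0^\infty\chi\,\E_t\Big(|h|t^{-1/\alpha}|\delta g|\Big)\frac{\dd t}{t^2}.
\end{align*}
It suffices to show that $T_i\le C\eta\sqrt b$ for $i=1,2,3$. We use two
estimates. First, $\int_0^\tau\chi^2\,t^{-1}\dd t\le C/\eta$ by
Lemma~\ref{lem:cutoff}(i). Second,
\begin{equation}\label{eq:gg}
 \int_0^\infty\E_t(\delta g)^2\,\frac{\dd t}{t^3}\le C\Gamma\le Cb,
\end{equation}
because $\int\gamma_t\otimes\gamma_t\,t^{-3}\dd t$ has density at most
$C(|h|^2+|k|^2)^{-d-\alpha}$.

In $T_1$ the factor in front of $G$ is at most $C\eta\chi$ in absolute value, by
Lemma~\ref{lem:cutoff}(ii). The range $t\le\tau$ contributes at most
$C\eta\cdot\eta^{-1/2}\sqrt{\eta b}$ by Lemma~\ref{lem:gauss}(iii). The range
$t>\tau$ contributes at most $C\eta\sqrt b$ by Lemma~\ref{lem:gauss}(ii).

In $T_2$ the range $t>\tau\eta^{-4}$ contributes at most $C\eta\sqrt b$ by
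Lemma~\ref{lem:gauss}(ii). For $t\le\tau\eta^{-4}$ the integrand vanishes unless
$\tilde e(t)<\eta^3$. As $(1-e^{-\Lambda})_+^2\le D\lambda$, the Cauchy--Schwarz
inequality and \eqref{eq:gg} bound this part by
\[
 C\sqrt b\,\Big(\int_0^{\tau\eta^{-4}}\min\{\eta^3,(t/\tau)^{1/12}\}\frac{\dd t}t\Big)^{1/2}
 \le C\sqrt{b\,\eta^3\log(1/\eta)}\le C\eta\sqrt b .
\]

In $T_3$ the range $t\le\tau$ contributes at most $C\eta^{3/2}\sqrt b$ by
\eqref{eq:gg}. For $t>\tau$ we use
$|h|t^{-1/\alpha}\gamma_t(\dd h)\le C\gamma_{2t}(\dd h)$ and
Lemma~\ref{lem:gauss}(ii), and obtain $C\eta^2\sqrt b$.
\end{proof}

For $\eta>\eta_0(d)$, Proposition~\ref{prop:first} already gives a constant of the
form $C_d/\alpha$. This completes the proof of Theorem~\ref{thm:bochner}.

\section{Gradient flow and convexity of the entropy}\label{sec:flow}

We treat two cases together. Either $\nu$ satisfies \eqref{eq:moment} and
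$N=\infty$, with the convention $1/N=0$, or $\cL$ is the fractional Laplacian
and $N=\bar N$. The semigroup acts on fluxes by convolution in $x$.

\subsection{Deformation of curves}

\begin{lemma}\label{lem:key}
Let $\rho$ be regular, $\cA(\rho,v)<\infty$, $t\ge0$ and $\ell\in\R$. Put
$\rho_t=P_t\rho$, $w=P_tv-\ell\,\dgrad\rho_t$ and
$Q=\langle w,\dgrad\log\rho_t\rangle$. Then for all
$\psi\in C_b^\infty+\R\log\rho_t$,
\begin{equation}\label{eq:key}
 2\langle w,\dgrad\psi\rangle-\cA'(\rho_t,\psi)\le\cA(\rho,v)-2\ell Q-\frac{2t}NQ^2 .
\end{equation}
If $N<\infty$ and $t>0$, then moreover $\cI(\rho_t)\le N/(2t)$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:key} is at most $\cA(\rho_t,w)$, and
\[
 \cA(\rho_t,w)+2\ell Q+\ell^2\cI(\rho_t)=\cA(\rho_t,P_tv)\le\cA(\rho,v).
\]
This settles the cases $N=\infty$ and $t=0$.

Otherwise, let $f\in C_b^\infty$. The number
$X=\int P_s\rho\;\cL P_{t-s}f\,\dd x=-\langle\dgrad\rho_t,\dgrad f\rangle$ does not
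depend on $s$. So \eqref{eq:interp} and Theorem~\ref{thm:bochner} give the
gradient estimate
\[
 \cA'(\rho,P_tf)+\frac{2t}NX^2\le\cA'(\rho_t,f).
\]
Also $2\langle P_tv,\dgrad f\rangle=2\langle v,\dgrad P_tf\rangle
\le\cA(\rho,v)+\cA'(\rho,P_tf)$. Hence for every $y\in\R$
\[
 2\langle P_tv-y\dgrad\rho_t,\dgrad f\rangle-\cA'(\rho_t,f)
 \le\cA(\rho,v)+2yX-\frac{2t}NX^2\le\cA(\rho,v)+\frac{Ny^2}{2t}.
\]
The outer inequality extends to $f\in C_b^\infty+\R\log\rho_t$, by smooth
$1$-Lipschitz truncation of $\log\rho_t$ and dominated convergence. We insert
$f=\psi-(y-\ell)\log\rho_t$ and expand, using
$\hat\rho_t\dgrad\log\rho_t=\dgrad\rho_t$. This gives
\[
 2\langle w,\dgrad\psi\rangle-\cA'(\rho_t,\psi)+(y-\ell)^2\cI(\rho_t)
 \le\cA(\rho,v)+2(y-\ell)Q+\frac{Ny^2}{2t}.
\]
The choice $y=-2tQ/N$ proves \eqref{eq:key}. The choice $v=0$, $\ell=0$, $\psi=0$,
$y=1$ proves the last claim.
\end{proof}

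\begin{proposition}\label{prop:curve}
Let $(\mu_r,\bv_r)_{r\in[0,1]}$ solve \eqref{eq:ce}, with $\mu_0\in\Plog$ and
$a(r)=\cA(\mu_r,\bv_r)$ integrable. Let $\phi:[0,1]\to[0,\infty)$ be absolutely
continuous with $\phi'\in L^2$. Put $\rho_r=q_\eps*\mu_r$ and
$\tilde\rho_r=P_{\phi(r)}\rho_r$. Then $H(r)=\cH(\tilde\rho_r)$ is absolutely
continuous, $|H'|\le C(\sqrt a+|\phi'|)$ with $C$ independent of $\phi$, and
\begin{equation}\label{eq:curve}
 \cW^2(\tilde\rho_0,\tilde\rho_1)\le\int_0^1\Big(a-2\phi'H'-\frac2N\phi\,H'^2\Big)\dd r .
\end{equation}
\end{proposition}

\begin{proof}
Let $v_r$ be the density of $q_\eps*\bv_r$, so that $\cA(\rho_r,v_r)\le a(r)$. Test
\eqref{eq:ce} with translates of $q_\eps$ and use \eqref{eq:flux} together with
$\|q_\eps(\cdot+h)-q_\eps\|_{L^1}\le C(1\wedge|h|)$. This shows that $r\mapsto\rho_r$
belongs to $W^{1,1}(0,1;L^1)$. Since $\cL q_\eps\in L^1$, so does
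$r\mapsto\tilde\rho_r$. For almost every $r$ and all bounded Lipschitz $f$,
\[
 \int f\,\partial_r\tilde\rho_r\,\dd x=\langle w_r,\dgrad f\rangle,\qquad
 w_r=P_{\phi(r)}v_r-\phi'(r)\dgrad\tilde\rho_r .
\]
By \eqref{eq:regular}, $\cA(\tilde\rho_r,w_r)\le2a(r)+C\phi'(r)^2$.

As in \cite{Er14}, let $f_n(y)=\int_0^y\max\{1+\log s,-n\}\,\dd s$. The function
$f_n'(\tilde\rho_r)$ is bounded and Lipschitz, so $\int f_n(\tilde\rho_r)\dd x$ has
derivative $\langle w_r,\dgrad f_n'(\tilde\rho_r)\rangle$. We have
$|\dgrad f_n'(\tilde\rho_r)|\le|\dgrad\log\tilde\rho_r|$ and $\cI(\tilde\rho_r)\le C$,
and $H$ is finite because $\tilde\rho_r$ is bounded and lies in $\Plog$. Letting
$n\to\infty$, we conclude that $H$ is absolutely continuous with
\begin{equation}\label{eq:chain}
 H'(r)=\langle w_r,\dgrad\log\tilde\rho_r\rangle .
\end{equation}
The bound on $H'$ follows from the Cauchy--Schwarz inequality.

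Let $\theta_r(x,h)=\theta(\tilde\rho_r(x),\tilde\rho_r(x+h))$. In the Hilbert space
$L^2(\frac12\theta_r\,\dd x\,\nu(\dd h)\,\dd r)$, project $w_r/\theta_r$ onto the
closure of $\{\dgrad\psi:\psi\in C_c^\infty((0,1)\times\R^d)\}$, and multiply the
result by $\theta_r$. This flux solves the same continuity equation as $w$. Its
total action is
\[
 \sup_\psi\int_0^1\Big(2\langle w_r,\dgrad\psi_r\rangle-\cA'(\tilde\rho_r,\psi_r)\Big)\dd r .
\]
Now Lemma~\ref{lem:key} and \eqref{eq:chain} give \eqref{eq:curve}.
\end{proof}

The case of a constant curve $\mu_r$ shows that for regular $\rho\in\Plog$ and
$0\le s\le t$,
\begin{equation}\label{eq:debruijn}
 \cH(P_t\rho)-\cH(P_s\rho)=-\int_s^t\cI(P_y\rho)\,\dd y,\qquad
 \cW(P_s\rho,P_t\rho)\le\int_s^t\sqrt{\cI(P_y\rho)}\,\dd y .
\end{equation}

\subsection{The evolution variational inequality}

\begin{proof}[Proof of \eqref{eq:EVIinf} and of the upper bound in
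Theorem~\ref{thm:main}]
Let $(\mu_r,\bv_r)$ be a minimizing curve from $\mu_0=\sigma$ to $\mu_1=\mu$, so
that $\int_0^1a\,\dd r=\cW^2(\mu,\sigma)$. Fix $t>0$ and $\eps>0$. If $N=\infty$, we
take $\phi(r)=tr$ in \eqref{eq:curve} and get
\[
 \cW^2(q_\eps*\sigma,\,q_\eps*P_t\mu)\le\cW^2(\mu,\sigma)+2t\big(H(0)-H(1)\big).
\]

If $N<\infty$, consider $F(r,s)=\log s+\cH(P_s\rho_r)/N$. By \eqref{eq:debruijn} and
Lemma~\ref{lem:key}, $s\,\partial_sF\in[\frac12,1]$. By
Proposition~\ref{prop:curve} with constant $\phi$, we have
$|\partial_rF|\le C\sqrt a$ uniformly in $s$. Therefore the equation
\[
 F(r,\phi(r))=F(1,t)+\log r
\]
has a unique solution $\phi(r)>0$ for each $r\in(0,1]$. It satisfies $\phi(1)=t$,
$\phi(r)\le Cr$ and $|(\log\phi)'|\le2/r+C\sqrt a$. Thus $\phi$ extends to $[0,1]$
with $\phi(0)=0$ and $\phi'\in L^2$. The equation says that
$\phi(r)=tr\,e^{(H(1)-H(r))/N}$, so
\[
 \phi'+\frac1N\phi H'=t\,e^{(H(1)-H(r))/N}.
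\]
Inserting this in \eqref{eq:curve} and integrating, we obtain
\[
 \cW^2(q_\eps*\sigma,\,q_\eps*P_t\mu)\le\cW^2(\mu,\sigma)+2Nt\big(1-e^{(H(1)-H(0))/N}\big).
\]

In both cases we let $\eps\to0$. By \eqref{eq:Hcont}, $H(0)\to\cH(\sigma)$ and
$H(1)\to\cH(P_t\mu)$. For the fractional Laplacian the second limit is finite.
Lower semicontinuity of $\cW$ now gives \eqref{eq:EVIinf} and \eqref{eq:EVIN},
respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main} and of convexity in
Theorem~\ref{thm:general}]
(i) We follow the argument of \cite{DS08}. Let $(\mu_r)$ be a constant speed
geodesic. By the triangle inequality, the function
$(1-r)\cW^2(\cdot,\mu_0)+r\cW^2(\cdot,\mu_1)$ is minimal at $\mu_r$. We apply
\eqref{eq:EVIN} with $\mu=\mu_r$ and $\sigma=\mu_0,\mu_1$, and add the two
inequalities with weights $1-r$ and $r$. This yields
\[
 \cU_N(P_t\mu_r)\ge(1-r)\,\cU_N(\mu_0)+r\,\cU_N(\mu_1).
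\]
Now let $t\to0$ and use \eqref{eq:Hcont}. The same argument with
\eqref{eq:EVIinf} proves the convexity in Theorem~\ref{thm:general}.

(ii) In \eqref{eq:curve} take a minimizing curve from $\sigma$ to $\mu$ and
$\phi(r)=(\sqrt s+r(\sqrt t-\sqrt s))^2$. Then
$-2\phi'H'-\frac2N\phi H'^2\le N\phi'^2/(2\phi)=2N(\sqrt t-\sqrt s)^2$. Let $\eps\to0$.

(iii) For $s>0$ the density $\rho=P_s\mu$ is regular. Let $I(s)=\cI(P_s\mu)$.
Lemma~\ref{lem:key} with $v=\dgrad\rho$, $\ell=0$ and $\psi=\log P_t\rho$ gives
\[
 I(s+t)+\frac{2t}NI(s+t)^2\le I(s).
\]
Hence $I$ is non-increasing and $I'\le-\frac2NI^2$ almost everywhere. Together
with \eqref{eq:debruijn}, this shows that $\log I(s)-\frac2N\cH(P_s\mu)$ is
non-increasing. So the derivative $\frac2NI(s)\,\cU_N(P_s\mu)^2$ of the entropy
power is non-increasing.
\end{proof}

\subsection{The lower bound on the dimension}
It remains to prove that $N_{d,\alpha}>2d/\alpha$. The argument rests on the fact
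that the stable law does not minimize the product of entropy power and
$\cI$. Numerical evidence for this fact was given in \cite{FA16}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose that $N_{d,\alpha}\le2d/\alpha$. By monotonicity and continuity in $N$,
\eqref{eq:EVIN} then holds with $N=2d/\alpha$. Write $p=p_1$. Scaling and
\eqref{eq:debruijn} give
\[
 \cH(p_t)=\cH(p)-\frac d\alpha\log t,\qquad\cI(p_t)=\frac d{\alpha t}.
\]
Let $\rho=p+sf$, where $f\in C_c^\infty$ has integral zero and $|s|$ is small. By
Jensen's inequality, $\cI(P_t\rho)\le\min\{\cI(\rho),d/(\alpha t)\}$. So
\eqref{eq:debruijn} and lower semicontinuity of $\cW$ imply
\[
 \cW(\rho,P_t\rho)\le\min\big\{t\sqrt{\cI(\rho)},\,2\sqrt{dt/\alpha}\big\}.
\]
Consequently, for $\mu=\rho$ the left-hand side of \eqref{eq:EVIN} is at least
$-t\,\cW(\rho,\sigma)\sqrt{\cI(\rho)}$. Dividing by $t$ and letting $t\to0$, we get
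\[
 \cU_N(\sigma)\le\cU_N(\rho)\Big(1+\frac1N\cW(\rho,\sigma)\sqrt{\cI(\rho)}\Big).
\]
Take $\sigma=P_T\rho$, for which $\cU_N(\sigma)\ge\cU_N(p_T)=\sqrt T\,\cU_N(p)$. In
the limit $T\to\infty$ we find
\[
 \cU_N(\rho)^2\,\cI(\rho)\ge\frac d\alpha\,\cU_N(p)^2=\cU_N(p)^2\,\cI(p).
\]
Thus the derivative of $\log\cI(\rho)-\frac\alpha d\cH(\rho)$ in $s$ vanishes at
$s=0$. This means that
\[
 \int f\,\Big(\cL\log p+\frac{\cL p}p+\log p\Big)\dd x=0 .
\]
As $f$ is arbitrary, the function in brackets is constant. But $\cL\log p$ and
$\cL p/p$ are bounded by \eqref{eq:regular} and \eqref{eq:regular2}, whereas
$\log p$ is unbounded. This contradiction completes the proof.
\end{proof}

\end{document}
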